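# POSITIVELY CORRELATED GAUSSIAN FIELDS THAT PERCOLATE AT THE CRITICAL LEVEL

Claude

*Autonomous unpublished manuscript*

Let $\xi=\{\xi(x),x\in\mathbb Z^d\}$, $d\ge2$, be independent standard normal random variables. For a stationary random field $X$ on $\mathbb Z^d$, let
$$\theta_X(h)=P(0\text{ lies in an infinite cluster of }\{X\ge h\}).$$
If $h_0$ is below the critical level of $\xi$, then for all $\epsilon>0$ and $0<\gamma<1$ there is a stationary Gaussian field $\psi$, independent of $\xi$, with
$$0\le E\psi(0)\psi(x)\le\epsilon(\log(e+\|x\|))^{-\gamma},$$
such that
$$\theta_{\xi+\psi}(h_0)\ge\theta_\xi(h_0)-\epsilon\qquad\text{and}\qquad\theta_{\xi+\psi}(h)=0\quad\text{for all }h>h_0.$$
Thus a mixing, positively associated Gaussian field can have a discontinuous percolation transition in every dimension $d\ge2$.

The proof combines a concentration inequality for spatial averages of Gaussian functionals with a linear space of periodic functions on $\mathbb Z^d$ whose nonzero members all have bounded sign clusters.

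**1. Introduction.** We show that the level set of a stationary Gaussian field can contain an infinite cluster at the critical level, even when the covariance is nonnegative and tends to zero. We begin with the simplest case, a perturbation of independent site percolation.

Throughout, $d\ge2$, and a *field* is a real, mean zero, stationary Gaussian process $X$ on $\mathbb Z^d$. Its covariance is $K_X(x)=EX(0)X(x)$. Paths and clusters refer to nearest neighbors, $\|x\|$ is the supremum norm, and $B_n=\{x:\|x\|\le n\}$. With $\theta_X$ as above, the critical level is
$$h_c(X)=\sup\{h:\theta_X(h)>0\}.\tag{1.1}$$

THEOREM 1.1. *Let $\xi$ be a field of independent standard normal random variables. Let $h_0<h_c(\xi)$, $0<\gamma<1$ and $0<\epsilon<\theta_\xi(h_0)$. There is a field $\psi$, independent of $\xi$, such that*
$$0\le K_\psi(x)\le\frac{\epsilon}{(\log(e+\|x\|))^\gamma},\qquad x\in\mathbb Z^d,\tag{1.2}$$
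*and*
$$h_c(\xi+\psi)=h_0,\qquad\theta_{\xi+\psi}(h_0)\ge\theta_\xi(h_0)-\epsilon>0.\tag{1.3}$$

The field $\xi+\psi$ is mixing, since its covariance tends to zero. It satisfies the FKG inequality, by Pitt's theorem [17]. Its level sets have finite energy, because of the summand $\xi$. Nevertheless its percolation probability jumps at the critical level.

The set $\{\xi\ge h\}$ itself is Bernoulli site percolation, which has no such jump. Kozma and Nitzan [9] reduced the absence of critical Bernoulli percolation on $\mathbb Z^d$ to an inequality on finite graphs, which was proved in 2026 [10, 16]; see [5] for the site model. Wu and Yang [19] gave a second proof for bonds. Among dependent Gaussian models, Alexander [2] proved that the level lines of a wide class of smooth, positively correlated planar fields are bounded. Baldasso [3] excluded critical percolation for a class of positively correlated fields on $\mathbb Z^2$ with fast polynomial decay. Lupu [12] showed that the sign clusters of the free field on the cable graph of $\mathbb Z^d$ are bounded.

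One is led to ask whether $\theta_X(h_c(X))=0$ for every positively correlated field with $K_X(x)\to0$ and finite critical level. This is the form that the problem $\theta(p_c)=0$ takes for the Gaussian level sets studied since Molchanov and Stepanov [13]. Jumps occur in other models, such as one-dimensional long-range percolation [1], but we know of no earlier example in this class. Theorem 1.1 answers the question in the negative.

The independent field can be replaced by any nondegenerate field of finite range. We say that $\varphi$ has *range at most $r$* if $K_\varphi(x)=0$ for $\|x\|>r$. We say that $\varphi$ is *regular* if it has finite range and, for some $\sigma>0$,
$$\sum_{x,y}K_\varphi(x-y)v(x)v(y)\ge\sigma^2\sum_xv(x)^2\tag{1.4}$$
for all finitely supported $v$. Adding an independent field of finite range preserves regularity. We call $\kappa:\mathbb Z^d\to(0,\infty)$ *admissible* if
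$$\lim_{\|x\|\to\infty}\kappa(x)\log\|x\|=\infty.\tag{1.5}$$

THEOREM 1.2. *Let $\varphi$ be a regular field and $\kappa$ an admissible function. Let $h_0<h_c(\varphi)$ and $0<\epsilon<\theta_\varphi(h_0)$. There is a field $\psi$, independent of $\varphi$, with $0\le K_\psi\le\kappa$, such that*
$$\theta_{\varphi+\psi}(h_0)\ge\theta_\varphi(h_0)-\epsilon\qquad\text{and}\qquad\theta_{\varphi+\psi}(h)=0\quad\text{for all }h>h_0.\tag{1.6}$$

It follows that discontinuous transitions are dense among mixing fields, and that the jump can be arbitrarily close to one.

COROLLARY 1.1. *Let $K$ be the covariance of a field, with $K(x)\to0$, and let $0<\epsilon<1$. There is a field $X$ with $K_X(x)\to0$ and finite critical level such that*
$$\sup_x|K_X(x)-K(x)|\le\epsilon,\qquad\theta_X(h_c(X))\ge1-\epsilon.\tag{1.7}$$
*If $K\ge0$, one can take $K_X\ge0$.*

For example, $K$ can be the Green function of $\mathbb Z^d$, $d\ge3$. This does not decide whether the discrete Gaussian free field itself percolates at its critical level. We obtain only logarithmic decay of correlations, and our construction is not invariant under lattice rotations.

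The proof has three parts. In Section 2 we show that a perturbation of small variance either nearly destroys the infinite cluster or, after a slight lowering of the level, nearly preserves its density. In Section 3 we prove continuity in the amplitude of the perturbation. In Section 4 we construct perturbations of arbitrarily small variance that make percolation arbitrarily unlikely. Section 5 combines these results.

**2. Spatial averages of Lipschitz functionals of Gaussian fields.** For $u:\mathbb Z^d\to\mathbb R$ set
$$T_N(u)=\max\Big\{\min_{x\in C}u(x):C\text{ connected},\ 0\in C,\ |C|=N\Big\}.\tag{2.1}$$
This depends only on the values of $u$ in $B_N$, and is 1-Lipschitz for the supremum norm. We have $T_N(u)\ge h$ exactly when the cluster of $0$ in $\{u\ge h\}$ has at least $N$ sites. Hence $T_N$ decreases to a limit $T$, with values in $[-\infty,\infty)$, and
$$\theta_X(h)=P(T(X)\ge h)=\lim_{N\to\infty}P(T_N(X)\ge h).\tag{2.2}$$
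We write $(\tau_zu)(x)=u(x+z)$.

A regular field $\varphi$ is ergodic. By (1.4) it has the law of $\sigma\xi$ plus an independent field, so its level sets have finite energy. The Burton–Keane theorem [6] says that a stationary site percolation on $\mathbb Z^d$ with finite energy has, almost surely, at most one infinite cluster. It therefore applies to $\{\varphi\ge h\}$ for each $h$.

THEOREM 2.1. *Let $\varphi$ be regular, $\alpha<\beta$ and $\epsilon>0$. There is an $a>0$ such that, for every field $\psi$ independent of $\varphi$ with $K_\psi(0)\le a^2$,*
$$\theta_{\varphi+\psi}(\beta)\ge\epsilon\quad\Longrightarrow\quad\theta_{\varphi+\psi}(\alpha)\ge\theta_\varphi(\beta)-\epsilon.\tag{2.3}$$

It is essential that $a$ does not depend on the range of $\psi$. This uniformity comes from the next lemma. Its proof is the hypercontractive argument behind Talagrand's $L^1$–$L^2$ inequality [18, 7], which Muirhead, Rivera and Vanneuville [14] used for crossing thresholds of Gaussian fields. Here averaging over translations supplies the bound on the influences.

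LEMMA 2.1. *Let $X$ be a field. Let $F$ be a function of finitely many coordinates that is 1-Lipschitz for the supremum norm. Then, for all integers $n\ge1$ and $r\ge0$,*
$$\operatorname{Var}\Big(\frac1{|B_n|}\sum_{z\in B_n}F(\tau_zX)\Big)\le\sup_{\|x\|>r}|K_X(x)|+\frac{2K_X(0)|B_r|}{\log|B_n|}.\tag{2.4}$$

PROOF. By mollification we may take $F$ smooth, with $\sum_x|\partial_xF|\le1$. Let $\overline F=|B_n|^{-1}\sum_{z\in B_n}F\circ\tau_z$ and $m_x=E|\partial_x\overline F(X)|$. Then $\sum_x|\partial_x\overline F|\le1$. Using stationarity for the second inequality,
$$\sum_xm_x\le1,\qquad m_x\le\frac1{|B_n|}\sum_{z\in B_n}E|\partial_{x-z}F(X)|\le\frac1{|B_n|}.\tag{2.5}$$
Let $X'$ be an independent copy of $X$ and $X^t=tX+\sqrt{1-t^2}X'$. The Gaussian covariance identity (see [7]) is
$$\operatorname{Var}\overline F(X)=\int_0^1\sum_{x,y}K_X(x-y)\,E\big(\partial_x\overline F(X)\,\partial_y\overline F(X^t)\big)\,dt.\tag{2.6}$$
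The pairs with $\|x-y\|>r$ contribute at most the first term on the right of (2.4).

Nelson's hypercontractive inequality [15] gives
$$E|f(X)g(X^t)|\le\|f(X)\|_{L^{1+t}}\|g(X)\|_{L^{1+t}}.$$
Since $|\partial_x\overline F|\le1$, this and (2.5) yield
$$
\begin{aligned}
E|\partial_x\overline F(X)\,\partial_y\overline F(X^t)|&\le(m_xm_y)^{1/(1+t)}\le\tfrac12\big(m_x^{2/(1+t)}+m_y^{2/(1+t)}\big)\\
&\le\tfrac12(m_x+m_y)|B_n|^{-(1-t)/2}.
\end{aligned}\tag{2.7}
$$
The sum of (2.7) over the pairs with $\|x-y\|\le r$ is at most $|B_r||B_n|^{-(1-t)/2}$. Multiply by $K_X(0)$ and integrate in $t$ to get the second term in (2.4). □

PROOF OF THEOREM 2.1. Let $\varphi$ have range at most $r$. Set $\delta=(\beta-\alpha)/3$ and $X=\varphi+\psi$, and assume $a\le1$. Let $g$ be $0$ on $[-\infty,\beta-\delta]$, $1$ on $[\beta,\infty)$, and linear in between. Put
$$A_n=\frac1{|B_n|}\sum_{z\in B_n}g(T(\tau_zX)).$$
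If $\theta_X(\beta)\ge\epsilon$, then $EA_n\ge\epsilon$. Apply Lemma 2.1 to $F=\delta g(T_N)$ and let $N\to\infty$. By Chebyshev's inequality,
$$P(A_n=0)\le\frac1{\epsilon^2\delta^2}\Big(a^2+\frac{2(K_\varphi(0)+1)|B_r|}{\log|B_n|}\Big).\tag{2.8}$$
Fix $n$ so that this is at most $\epsilon/3$ for all sufficiently small $a$.

For $M>n$, consider the sites of $B_n$ whose clusters in $\{\varphi\ge\beta-2\delta\}$ reach $\{\|x\|=M\}$. Let $U_M$ be the event that any two of these sites are connected within $B_M\cap\{\varphi\ge\beta-2\delta\}$. By uniqueness of the infinite cluster, almost surely $U_M$ holds for all large $M$. Fix $M$ with $P(U_M)\ge1-\epsilon/3$. Finally, decrease $a$ so that a union bound gives
$$P\Big(\max_{x\in B_M}|\psi(x)|>\delta\Big)\le\epsilon/3.\tag{2.9}$$
None of these choices depends on $\psi$.

Suppose that $A_n>0$, that $U_M$ holds, that $|\psi|\le\delta$ on $B_M$, and that $T(\varphi)\ge\beta$. These four events hold together with probability at least $\theta_\varphi(\beta)-\epsilon$. Some $z\in B_n$ then lies in an infinite cluster of $\{X\ge\beta-\delta\}$. Both $z$ and $0$ are therefore joined to $\{\|x\|=M\}$ in $\{\varphi\ge\beta-2\delta\}$. By $U_M$ they are joined to each other by a path in $B_M$ on which $\varphi\ge\beta-2\delta$. On this path $X\ge\alpha$. Hence $T(X)\ge\alpha$, which proves (2.3). □

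**3. Continuity in the amplitude of the perturbation.** A nonzero field of finite range is unbounded, so the Lipschitz property of $T$ does not by itself give continuity of $\lambda\mapsto T(\varphi+\lambda\psi)$. The next theorem gives continuity in law.

THEOREM 3.1. *Let $\varphi$ be regular and let $\psi$ be an independent field of finite range. Let $g\in C^1(\mathbb R)$ have compactly supported derivative, and extend $g$ continuously to $-\infty$. Then $\lambda\mapsto Eg(T(\varphi+\lambda\psi))$ is Lipschitz on $[0,1]$.*

Let $r\ge1$ bound the ranges of $\varphi$ and $\psi$, and let
$$b=\sum_x(|K_\varphi(x)|+|K_\psi(x)|).$$
Choose $H$ so that $g'$ vanishes outside $[-H,H]$. Fix $N$ and $\lambda\in[0,1]$. Let $X$ be the restriction of $\varphi+\lambda\psi$ to $B_N$, and let $\Gamma$ be its covariance matrix. By (1.4), $\Gamma\ge\sigma^2I$. In particular the coordinates of $X$ are almost surely distinct, and there is a unique site $S$ with $X(S)=T_N(X)$. Set
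$$Y=\Gamma^{-1}X,\qquad E_x=\{S=x,\ |X(x)|\le H\}.\tag{3.1}$$

LEMMA 3.1. *There is a constant $C$, depending only on $d,\sigma,r,b$ and $H$, such that*
$$E(|Y(y)|;E_x)\le CP(E_x)\tag{3.2}$$
*for all $x,y\in B_N$ with $\|x-y\|\le r$.*

PROOF. Fix $x$. Up to a null set, the event $\{S=x\}$ is determined by the signs of $X(y)-X(x)$, $y\ne x$. Let $p$ be the density of $X$, so that $\partial_yp(u)=-(\Gamma^{-1}u)(y)p(u)$. Fix a sign pattern and a site $y\ne x$. With the other coordinates held fixed, $u(y)$ ranges over a half-line with endpoint $u(x)$. We integrate by parts over this half-line. The factor $u(y)-u(x)$ removes the boundary term, and summing over sign patterns gives
$$E\big((X(y)-X(x))Y(y);E_x\big)=P(E_x).$$
Consequently
$$E(X(y)Y(y);E_x)\le E(1+H|Y(y)|;E_x).\tag{3.3}$$
This also holds for $y=x$, since $|X(x)|\le H$ on $E_x$.

We now use exponential weights, as in the Combes–Thomas estimate [8]. Choose $\nu>0$ with $(e^{\nu r}-1)b\le\sigma^2/2$. Let
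$$w(y)=e^{-\nu\|y-x\|},\qquad V(y)=w(y)Y(y),\qquad W=\sum_{y\in\mathbb Z^d}w(y)^2.$$
Since $X=\Gamma Y$, and $\Gamma$ has range at most $r$ and absolute row sums at most $b$,
$$
\begin{aligned}
\sum_yw(y)^2X(y)Y(y)&=\sum_{y,z}\frac{w(y)}{w(z)}\Gamma(y,z)V(y)V(z)\\
&\ge\big(\sigma^2-(e^{\nu r}-1)b\big)\|V\|_2^2\ge\frac{\sigma^2}2\|V\|_2^2.
\end{aligned}\tag{3.4}
$$
On the other hand,
$$\sum_yw(y)^2(1+H|Y(y)|)\le W+H\sqrt W\|V\|_2\le W+\frac{H^2W}{\sigma^2}+\frac{\sigma^2}4\|V\|_2^2.\tag{3.5}$$
Multiply (3.3) by $w(y)^2$, sum over $y$, and use (3.4) and (3.5). We obtain
$$E(\|V\|_2^2;E_x)\le\frac{4W}{\sigma^2}\Big(1+\frac{H^2}{\sigma^2}\Big)P(E_x).$$
When $\|x-y\|\le r$ we have $|Y(y)|\le e^{\nu r}\|V\|_2$. The Cauchy–Schwarz inequality now gives (3.2). □

PROOF OF THEOREM 3.1. For each realization, $\lambda\mapsto g(T_N(\varphi+\lambda\psi))$ is Lipschitz, with an integrable Lipschitz constant. When the coordinates of $X$ are distinct, its derivative is $g'(X(S))\psi(S)$. Gaussian regression gives
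$$E(\psi(x)\mid X)=\lambda\sum_{y\in B_N}K_\psi(x-y)Y(y).$$
Therefore, by Lemma 3.1 and the disjointness of the events $E_x$,
$$\big|E\,g'(X(S))\psi(S)\big|\le\|g'\|_\infty\sum_{x,y}|K_\psi(x-y)|E(|Y(y)|;E_x)\le Cb\|g'\|_\infty.\tag{3.6}$$
By Fubini's theorem, $\lambda\mapsto Eg(T_N(\varphi+\lambda\psi))$ is Lipschitz with a constant that does not depend on $N$. Let $N\to\infty$. □

**4. Small perturbations that suppress percolation.** We next construct the fields from which the perturbation in Theorem 1.2 is assembled.

THEOREM 4.1. *Let $\varphi$ be a field of finite range and let $h\in\mathbb R$. There are a constant $C$ and fields $\psi^{(n)}$, $n\ge2$, independent of $\varphi$, such that*
$$0\le K_{\psi^{(n)}}(x)\le\frac C{\log n}\mathbf 1_{\{\|x\|<n^4\}}\tag{4.1}$$
*and*
$$\lim_{n\to\infty}\theta_{\varphi+\psi^{(n)}}(h)=0.\tag{4.2}$$

The proof uses a deterministic lemma. Define $\ell=(\ell_1,\ldots,\ell_d)$ and $D$ by
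$$\ell_1=1,\qquad\ell_i=1+4d\sum_{j<i}\ell_j^2,\qquad D=5d\ell_d.\tag{4.3}$$
Let $\chi(x)=(-1)^{x_1+\cdots+x_d}$. For $c\in\mathbb C^d$, with Euclidean norm $|c|$, set
$$q_c(s)=\operatorname{Re}\sum_{j=1}^dc_je^{2\pi\mathrm ijs/D},\quad s\in\mathbb R,\qquad f_c(x)=\chi(x)q_c(\ell\cdot x),\quad x\in\mathbb Z^d.\tag{4.4}$$

LEMMA 4.1. *There is an $\eta>0$, depending only on $d$, such that for every $c\in\mathbb C^d$, every connected set of $D+1$ sites contains a site $y$ with*
$$f_c(y)\le-\eta|c|.\tag{4.5}$$

PROOF. Let $c\ne0$, and let $\mathcal C$ be a cluster of $\{f_c\ge0\}$ with at least two sites. We first show that $|\mathcal C|\le D$.

If $x,y\in\mathcal C$ are neighbors, then $\chi(x)=-\chi(y)$, so $q_c(\ell\cdot x)q_c(\ell\cdot y)\le0$. Thus
$$\text{the closed interval between }\ell\cdot x\text{ and }\ell\cdot y\text{ contains a zero of }q_c.\tag{4.6}$$
This interval has length at most $\ell_d$. The nonzero trigonometric polynomial $q_c$ has at most $2d$ zeros in a period. Hence some point $s_0$ has distance at least $D/(4d)>\ell_d$ from all its zeros. No interval in (4.6) meets $s_0+D\mathbb Z$. It follows that $\ell\cdot\mathcal C$ lies in an open interval $I$ of length $D$, which contains at most $2d$ zeros of $q_c$.

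We claim that $x\mapsto\ell\cdot x$ is injective on $\mathcal C$. If not, take a path $z_0,\ldots,z_k$ in $\mathcal C$ with $z_0\ne z_k$ and $\ell\cdot z_0=\ell\cdot z_k$, and with $k$ minimal. Minimality implies that $\ell\cdot z_0,\ldots,\ell\cdot z_{k-1}$ are distinct. By (4.6), a step in direction $e_i$ can start from at most $2d(\ell_i+1)\le4d\ell_i$ different values of $\ell\cdot x$. The same holds for direction $-e_i$. Therefore $m=z_k-z_0$ satisfies
$$m\ne0,\qquad\ell\cdot m=0,\qquad|m_i|\le4d\ell_i.$$
If $i$ is the largest index with $m_i\ne0$, then
$$\ell_i\le|m_i|\ell_i\le4d\sum_{j<i}\ell_j^2,$$
contrary to (4.3). This proves the claim. Since $I$ contains at most $D$ integers, $|\mathcal C|\le D$.

We have shown that $\min_{y\in J}f_c(y)<0$ for every $c\ne0$ and every connected set $J$ of $D+1$ sites. The functions $f_c$ are invariant under translation by $2D\mathbb Z^d$, and there are only finitely many such sets $J$ modulo these translations. Thus $c\mapsto\max_J\min_{y\in J}f_c(y)$ is continuous and strictly negative on the unit sphere. Compactness and homogeneity give (4.5). □

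PROOF OF THEOREM 4.1. Let $\varphi$ have range at most $r$. Choose $A>0$ so large that $\pi_A=P(\varphi(0)\ge h+A)$ satisfies
$$\pi_A^{1/((D+1)|B_r|)}\le\frac1{8d}.\tag{4.7}$$
For an integer $L\ge1$, the function $\Delta_L(t)=(1-|t|/L)_+$ is positive definite on $\mathbb Z$. Hence
$$\rho_0(x)=\prod_{i=1}^d\Delta_{n^4}(x_i),\qquad\rho_j(x)=\rho_0(x)\Delta_{n^2}(x_j),\quad1\le j\le d,\tag{4.8}$$
are covariances. Let $Z_0$ be a field with covariance $\rho_0$. For $1\le j\le d$, let $Z_j$ be complex valued, with real and imaginary parts that are fields with covariance $\rho_j$. Take all these real fields independent of each other and of $\varphi$. Write $Z=(Z_1,\ldots,Z_d)$ and define
$$\psi^{(n)}(x)=a_n\big(f_{Z(x)}(x)+\sqrt d\,Z_0(x)\big),\qquad a_n=\frac{2A}{\eta\sqrt{\log n}}.\tag{4.9}$$
This is a stationary Gaussian process, with covariance
$$a_n^2\Big(d\rho_0(x)+\chi(x)\sum_{j=1}^d\rho_j(x)\cos\frac{2\pi j\,\ell\cdot x}D\Big).\tag{4.10}$$
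Since $0\le\rho_j\le\rho_0$, this lies between $0$ and $2da_n^2\rho_0(x)$, which gives (4.1).

With probability tending to one, the following three statements hold.

(i) For each $1\le j\le d$, $|Z_j(x)-Z_j(y)|\le1$ whenever $x,y\in B_{n^3}$ and $|x_j-y_j|\le n$.

(ii) $Z_0\le(\log n)^{1/4}$ on $B_{n^3}$.

(iii) For each $1\le j\le d$, there are $k_j^+,k_j^-\in\{1,\ldots,n\}$ with $|Z_j(\pm k_j^\pm n^2e_j)|\ge\sqrt{\log n}$.

Indeed, for the pairs in (i) we have $1-\rho_j(x-y)\le(2d+1)/n$. A Gaussian tail bound and a union bound over polynomially many pairs give (i). The same argument gives $|Z_0(x)-Z_0(0)|\le1$ on $B_{n^3}$, and hence (ii). For each $j$ and each sign, the $n$ variables $Z_j(\pm kn^2e_j)$ are independent. Each has modulus at least $\sqrt{\log n}$ with probability $n^{-1/2}$. This gives (iii).

Assume (i)–(iii), with $n$ large, and suppose that an infinite self-avoiding path starts at $0$ and stays in $\{\varphi+\psi^{(n)}\ge h\}$. Stop it when it first reaches a face of the box
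$$\prod_{j=1}^d[-k_j^-n^2,k_j^+n^2].$$
The stopped path lies in $B_{n^3}$ and has at least $n^2$ steps. Let $\mathcal P$ consist of its last $n$ sites. These are within distance $n$ of the face that is reached. By (i) and (iii),
$$|Z(x)|\ge\sqrt{\log n}-1,\qquad x\in\mathcal P.\tag{4.11}$$

Take $\lfloor n/(D+1)\rfloor$ disjoint blocks of $D+1$ consecutive sites in $\mathcal P$. For a block with first site $x$, apply Lemma 4.1 with $c=Z(x)$. At the resulting site $y$, (i) gives $|f_{Z(y)}(y)-f_c(y)|\le d$. Therefore, by (ii) and (4.11),
$$\psi^{(n)}(y)\le a_n\big(-\eta(\sqrt{\log n}-1)+d+\sqrt d(\log n)^{1/4}\big)\le-A\tag{4.12}$$
for all large $n$. Thus $\mathcal P$ contains at least $\lfloor n/(D+1)\rfloor$ sites at which $\varphi\ge h+A$.

There are at most $|B_{n^3}|(2d)^n$ self-avoiding paths of $n$ sites in $B_{n^3}$, and each has $2^n$ subsets. Any set of $m$ sites contains at least $m/|B_r|$ sites at mutual distances greater than $r$, and the values of $\varphi$ at these sites are independent. The probability that such a path $\mathcal P$ exists is therefore at most
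$$|B_{n^3}|(4d)^n\,\pi_A^{\lfloor n/(D+1)\rfloor/|B_r|}.\tag{4.13}$$
By (4.7) this tends to zero, and (4.2) follows. □

REMARK 4.1. The large values of $Z_j$ produce walls perpendicular to $e_j$. Each direction has its own frequency in (4.4), so walls cannot cancel where they cross. The only purpose of $Z_0$ is to make the covariance nonnegative. The factor $\chi$ uses the bipartite structure of $\mathbb Z^d$, and we make no claim for smooth fields on $\mathbb R^d$.

**5. Percolation at the critical level.** We first show that a small perturbation can make $\theta$ drop almost to zero across any prescribed interval of levels.

LEMMA 5.1. *Let $\varphi$ be regular, $\kappa$ admissible, $\alpha<\beta$ and $\epsilon>0$. There is a field $\psi$ of finite range, independent of $\varphi$, with $0\le K_\psi\le\kappa$, such that*
$$\theta_{\varphi+\psi}(\alpha)\ge\theta_\varphi(\beta)-\epsilon,\qquad\theta_{\varphi+\psi}(\beta)\le\epsilon.\tag{5.1}$$

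PROOF. If $\theta_\varphi(\beta)\le\epsilon$, take $\psi=0$. Otherwise, let $m=(\alpha+\beta)/2$. Let $a$ be given by Theorem 2.1 for the levels $\alpha<m$, and let $\psi^{(n)}$ and $C$ be given by Theorem 4.1 for the level $m$. For $n$ sufficiently large,
$$K_{\psi^{(n)}}(0)\le a^2,\qquad K_{\psi^{(n)}}\le\kappa,\qquad\theta_{\varphi+\psi^{(n)}}(m)<\epsilon.\tag{5.2}$$
To check the middle inequality, choose $r_0\ge2$ so that $\kappa(x)\log\|x\|\ge4C$ when $\|x\|\ge r_0$. Then $\kappa(x)\ge C/\log n$ for $r_0\le\|x\|<n^4$. The same bound holds at the finitely many sites with $\|x\|<r_0$ once $n$ is large.

Fix such an $n$. Let $g:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,m]$ and to $1$ on $[\beta,\infty)$. Set
$$G(\lambda)=Eg(T(\varphi+\lambda\psi^{(n)})).$$
Then $G(0)>\epsilon$, while $G(1)<\epsilon$ by (5.2). By Theorem 3.1, $G(\lambda)=\epsilon$ for some $\lambda\in(0,1)$. For $\psi=\lambda\psi^{(n)}$ this gives
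$$\theta_{\varphi+\psi}(\beta)\le\epsilon\le\theta_{\varphi+\psi}(m).\tag{5.3}$$
Theorem 2.1 now yields $\theta_{\varphi+\psi}(\alpha)\ge\theta_\varphi(m)-\epsilon\ge\theta_\varphi(\beta)-\epsilon$. □

PROOF OF THEOREM 1.2. The function $\theta_\varphi$ is right continuous at $h_0$, by the following argument of van den Berg and Keane [4]. Take $h'\in(h_0,h_c(\varphi))$. By ergodicity, $\{\varphi\ge h'\}$ almost surely has an infinite cluster. On the event $\{T(\varphi)\ge h_0\}$, uniqueness at level $h_0$ provides a finite path in $\{\varphi\ge h_0\}$ from $0$ to that cluster. Almost surely $\varphi$ never equals $h_0$, so $T(\varphi)>h_0$ on this event.

We can therefore choose $h_1>h_0$ with $\theta_\varphi(h_1)\ge\theta_\varphi(h_0)-\epsilon/2$. Extend $h_1$ to a strictly decreasing sequence $h_k\downarrow h_0$. Put $\epsilon_k=\epsilon2^{-k-1}$ and $\varphi_0=\varphi$.

We construct fields $\psi_k$ of finite range and integers $N_k$ inductively. The fields $\varphi,\psi_1,\psi_2,\ldots$ are independent, and $\varphi_k=\varphi_{k-1}+\psi_k$. At step $k$, choose $0<c_k\le2^{-k}$ so small that every field $\zeta$ with variance at most $c_k\kappa(0)$ satisfies
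$$P\Big(\max_{x\in B_{N_j}}|\zeta(x)|>2^{-k}\Big)\le2^{-k},\qquad1\le j<k.\tag{5.4}$$
Apply Lemma 5.1 to the regular field $\varphi_{k-1}$, the admissible function $c_k\kappa$, the levels $h_{k+1}<h_k$, and $\epsilon_k$. We obtain $\psi_k$, with $0\le K_{\psi_k}\le c_k\kappa$, such that
$$\theta_{\varphi_k}(h_{k+1})\ge\theta_{\varphi_{k-1}}(h_k)-\epsilon_k,\qquad\theta_{\varphi_k}(h_k)\le\epsilon_k.\tag{5.5}$$
Using (2.2), choose $N_k$ so that
$$P(T_{N_k}(\varphi_k)\ge h_k)\le2\epsilon_k.\tag{5.6}$$

The variances of the $\psi_k$ are summable. Hence $\psi=\sum_k\psi_k$ converges at every site, almost surely and in $L^2$. It is a field, independent of $\varphi$, and $0\le K_\psi\le\kappa$. Let $X=\varphi+\psi$.

By the first inequality in (5.5), for all $N$ and $k$,
$$P(T_N(\varphi_k)\ge h_0)\ge\theta_{\varphi_k}(h_{k+1})\ge\theta_\varphi(h_0)-\epsilon.\tag{5.7}$$
For fixed $N$, $T_N(\varphi_k)\to T_N(X)$ almost surely. Since $[h_0,\infty)$ is closed, the lower bound in (5.7) also holds for $P(T_N(X)\ge h_0)$. Letting $N\to\infty$ gives the first assertion in (1.6).

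By (5.4), with probability at least $1-2^{-k}$ we have $|X-\varphi_k|\le2^{-k}$ on $B_{N_k}$. Together with (5.6), this gives
$$\theta_X(h_k+2^{-k})\le P\big(T_{N_k}(X)\ge h_k+2^{-k}\big)\le2\epsilon_k+2^{-k}.\tag{5.8}$$
Any $h>h_0$ exceeds $h_k+2^{-k}$ for all large $k$. Thus $\theta_X(h)=0$, which is the second assertion in (1.6). □

PROOF OF THEOREM 1.1. The field $\xi$ is regular and the right-hand side of (1.2) is admissible. Apply Theorem 1.2. □

PROOF OF COROLLARY 1.1. Let $\varphi$ have covariance
$$K(x)\prod_{i=1}^d\Delta_L(x_i)+\frac\epsilon3\mathbf 1_{\{x=0\}}.$$
This field is regular. Since $K(x)\to0$, we have $\sup_x|K_\varphi(x)-K(x)|\le2\epsilon/3$ for $L$ large.

A site percolation with a fixed finite range of dependence dominates a product measure whose density tends to one as its own marginals tend to one [11]. Hence $\theta_\varphi(h)\to1$ as $h\to-\infty$. Choose $h_0$ with $\theta_\varphi(h_0+1)>1-\epsilon/2$. Apply Theorem 1.2 with $\epsilon/2$ in place of $\epsilon$ and
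$$\kappa(x)=\frac\epsilon3(\log(e+\|x\|))^{-1/2}.$$
Then $X=\varphi+\psi$ has all the stated properties. □
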